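\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\renewcommand{\theequation}{E\thetheorem.\arabic{equation}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bL}{\overline{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Dynamical degrees of Poisson maps}
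\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heights of graphs are used to locate the largest dynamical degree of a
rational self-map of a projective Poisson variety. When the bracket is
generically symplectic, the maximum is always attained in the middle degree.
\end{abstract}

\maketitle

\section*{Introduction}

Dynamical degrees were defined for rational self-maps of projective spaces by
Russakovskii-Shiffman in 1997 \cite{RS}, and later for self-maps of arbitrary
projective varieties \cite{DS, Tr, Da}. They form a log-concave sequence, and
the position of its maximum is expected to count the expanding directions of
the map \cite{Gu}. In 2009, Oguiso \cite{Og} determined this sequence for
every automorphism of a hyperk\"ahler manifold of dimension $2r$. He found
that $\lambda_k=\lambda_{2r-k}=\lambda_1^k$ for $k\leq r$, so that the maximum
occurs in the middle. Birational maps of these manifolds were studied by
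Lo Bianco \cite{LB}.

Many important maps preserve a Poisson bracket but are far from Oguiso's
setting, because the map has points of indeterminacy and the bracket
degenerates. Cluster transformations and symplectic Cremona transformations
are of this kind. Earlier work on their degrees is mostly about surfaces
\cite{DL} or about the first dynamical degree \cite{FH, IK}. Higher dynamical
degrees of rational maps have been computed in few cases, see
\cite[Section 1.2]{Xi}. We consider the following problem: {\it does an
invariant Poisson bracket still force the maximum of the dynamical degrees to
lie in the middle?} We have not seen this stated as a conjecture, but it is
the natural extension of the qualitative part of Oguiso's theorem. We solve it
for all projective Poisson varieties.

All varieties are geometrically integral and are defined over a field of
characteristic zero, which is $\CC$ in this introduction. Throughout,
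$X\subseteq\PP^m$ is a projective variety of dimension $N\geq 1$, possibly
singular, and $f:X\dashrightarrow X$ is a dominant rational map.

\begin{definition}
\label{def0.1}
Let $\Gamma_n\subseteq X\times X$ be the closure of the graph of $f^n$, and
let $H_1,H_2$ be the hyperplane classes of the two factors.
\begin{enumerate}
\item[(1)]
For $0\leq k\leq N$, put $d_k(n):=\deg(H_1^{N-k}H_2^k\cdot\Gamma_n)$. The
{\it $k$th dynamical degree} of $f$ is
$$\lambda_k=\lambda_k(f):=\lim_{n\to\infty}d_k(n)^{1/n}.$$
\item[(2)]
For $1\leq k\leq N$, put $\mu_k:=\lambda_k/\lambda_{k-1}$. We also set
$d_{N+1}(n)=\lambda_{N+1}=\mu_{N+1}=0$.
\item[(3)]
Let $1\leq q\leq N$. The map $f$ is {\it $q$-cohomologically hyperbolic} if
$\mu_q>1>\mu_{q+1}$.
\end{enumerate}
\end{definition}

\begin{definition}
\label{def0.2}
A {\it rational Poisson structure} on $X$ is a Poisson bracket $\{-,-\}$ on
the field $\CC(X)$. Its {\it rank} is the rank of the associated bivector at
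a general point.
\begin{enumerate}
\item[(1)]
We call $X$ a {\it projective Poisson variety} if every local ring of $X$ is
closed under the bracket. The rank may drop at special points.
\item[(2)]
The map $f$ has {\it multiplier} $c\in\CC^{\times}$ if
$\{f^*a,f^*b\}=c\,f^*\{a,b\}$ for all $a,b\in\CC(X)$. It is a {\it Poisson
map} if this holds with $c=1$.
\end{enumerate}
\end{definition}

Our answer to the problem is as follows.

\begin{theorem}[Theorem \ref{thm4.1}]
\label{thm0.3}
Let $X$ be a projective Poisson variety of dimension $N$ and rank $2r$, and
let $f:X\dashrightarrow X$ be a dominant Poisson map. Then
$$\lambda_0\leq\lambda_1\leq\cdots\leq\lambda_r
\quad\text{and}\quad
\lambda_{N-r}\geq\lambda_{N-r+1}\geq\cdots\geq\lambda_N.$$
In particular, if $N=2r$, then $\lambda_r=\max_k\lambda_k$.
\end{theorem}

The map is not assumed to be invertible, algebraically stable or
cohomologically hyperbolic. The index $N-r$ cannot be lowered
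[Example \ref{ex4.5}]. The theorem and its proof have several consequences.

\begin{enumerate}
\item[(1)]
Maps with a multiplier. For $k>N-r$ one has $\mu_k\leq\max\{1,|c|\}$, and
for $k\leq r$ one has $\mu_k\geq\min\{1,|c|\}$, see Theorem \ref{thm4.1}.
\item[(2)]
Inverse maps. If $f$ is a birational Poisson map and $r\geq1$, then
$\lambda_1(f^{-1})\leq\lambda_1(f)^{N-r}$, see Corollary \ref{cor4.2}.
Log-concavity alone gives the exponent $N-1$.
\item[(3)]
Entropy and topological degree, see Corollary \ref{cor4.2}.
\item[(4)]
Other invariant tensors, see Theorem \ref{thm3.3} and Corollary \ref{cor4.6}.
\end{enumerate}

Dynamical degrees depend only on the action of $f$ on $\CC(X)$. So Theorem
\ref{thm0.3} is a statement about endomorphisms of Poisson fields that have a
projective Poisson model, and the familiar Poisson fields do have one.

\begin{theorem}[Theorem \ref{thm4.3}]
\label{thm0.4}
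Let $A$ be an affine Poisson domain with generators $u_1,\cdots,u_m$ such
that every $\{u_i,u_j\}$ is a polynomial of degree at most two in these
generators. Then the inequalities of Theorem {\rm\ref{thm0.3}} hold for every
Poisson endomorphism of the fraction field of $A$.
\end{theorem}

This covers the standard symplectic bracket on $\CC^{2r}$, the Lie-Poisson
brackets and the log-canonical brackets. In particular, it covers all cluster
Poisson transformations [Corollary \ref{cor4.4}].

For a bracket with poles, Theorem \ref{thm0.3} fails in general
[Example \ref{ex4.7}]. It remains true under hyperbolicity.

\begin{theorem}[Corollary \ref{cor4.6}]
\label{thm0.5}
If a $q$-cohomologically hyperbolic map preserves a rational Poisson
structure of rank $2r$, then $r\leq q\leq N-r$.
\end{theorem}

The idea of the proof is the following. The differential of a Poisson map
cannot strongly expand more than $N-r$ directions at a point where the
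bracket is not close to degenerating. The degree $d_k(n)$ is the mass of a
measure on $\Gamma_n$, and the danger is that this measure concentrates near
the degeneracy locus as $n$ grows. Over a number field, such concentration is
bounded by a height of $\Gamma_n$. If $\mu_k>1$, this height is at most a
constant times $d_k(n)$ for infinitely many $n$.

\begin{remark}
\label{rem0.6}
We indicate what is taken from earlier work and what is left open.
\begin{enumerate}
\item[(1)]
If $X$ is smooth and the bracket has constant rank, as in \cite{Og, LB},
Theorem \ref{thm0.3} needs only the linear algebra of Section \ref{sec3}. The
difficulty is the degeneration of the bracket.
\item[(2)]
The principle that $\mu_k$ measures the $k$th rate of expansion appears in
Guedj's conjecture \cite{Gu} and in De Th\'elin's bounds for Lyapunov
exponents \cite{DT}. Those bounds require an invariant measure of large
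entropy with an integrability property, which is constructed under an extra
hypothesis in \cite{DV}. We use no invariant measure.
\item[(3)]
The idea of using heights over a number field to control how close a complex
dynamical system comes to a singular set is due to Jonsson-Reschke \cite{JR},
for birational maps of surfaces. Heights of periodic points of
cohomologically hyperbolic maps are bounded in \cite{MS}.
\item[(4)]
The heights of graphs in Section \ref{sec2} are the arithmetic degrees of
\cite{DGHLS, So}. Lemma \ref{lem2.2} is a variant of Song's
submultiplicativity theorem \cite{So}. We prove it by the usual method of
cutting with the diagonal.
\item[(5)]
To pass from number fields to $\CC$ we use Xie's semicontinuity theorem
\cite{Xi}.
\item[(6)]
The map in Example \ref{ex4.7} is not invertible. We do not know whether
Theorem \ref{thm0.3} holds for all birational maps that preserve a bracket
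with poles.
\end{enumerate}
\end{remark}

Section \ref{sec1} collects the definitions and the results that we quote.
In Section \ref{sec2} we estimate the heights of the graphs $\Gamma_n$.
Section \ref{sec3} contains the main technical result, which holds for any
invariant contravariant tensor. The theorems stated above are deduced in
Section \ref{sec4}, where the examples are also given.

\section{Preliminaries}
\label{sec1}

We begin with dynamical degrees. The limits in Definition \ref{def0.1} exist.
They are at least $1$, and they are unchanged by birational conjugation and
by extension of the base field. Moreover $\lambda_0=1$ and
$\mu_1\geq\mu_2\geq\cdots\geq\mu_N$. For these facts see \cite{DS, Tr, Da}.
We also need the behavior of $\lambda_k$ in families.

\begin{theorem}\cite[Section 1.3]{Xi}
\label{thm1.1}
Let $S$ be an integral noetherian scheme and let $\cX\to S$ be flat and
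projective, with geometrically integral fibers of dimension $N$. Let $F$ be a
dominant rational self-map of $\cX$ over $S$. Suppose that, for each
$s\in S$, the fiber $\cX_s$ is not contained in the indeterminacy locus of
$F$ and the induced map $F_s$ is dominant. Then each function
$s\mapsto\lambda_k(F_s)$ is lower semicontinuous for the Zariski topology.
\end{theorem}

The Jacobi identity plays no role in our arguments, so we work with general
tensors.

\begin{definition}
\label{def1.2}
Let $X$ be defined over $\Bbbk$, let $L=\Bbbk(X)$, and let $p\geq1$. A
{\it tensor of order $p$} on $X$ is an $L$-linear map
$\tau:\Omega_{L/\Bbbk}^{\otimes p}\to L$. We write
$\tau[a_1,\cdots,a_p]$ for $\tau(da_1\otimes\cdots\otimes da_p)$.
\begin{enumerate}
\item[(1)]
We say $\tau$ is {\it pole-free at $x$} if
$\tau[a_1,\cdots,a_p]\in\cO_{X,x}$ for all $a_i\in\cO_{X,x}$. It is
{\it pole-free} if this holds at every point of $X$.
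\item[(2)]
We say $f$ has {\it multiplier} $c\in\Bbbk^{\times}$ if
$$\tau[f^*a_1,\cdots,f^*a_p]=c\,f^*\tau[a_1,\cdots,a_p]
\quad\text{for all $a_i\in L$.}$$
\item[(3)]
Let $X^{\circ}$ be the open set of smooth points at which $\tau$ is
pole-free. At a geometric point $x$ of $X^{\circ}$, the tensor gives a
$p$-linear form $\tau_x$ on $T_x^*X$. A subspace $E\subseteq T^*_xX$ is
{\it null} if $\tau_x$ vanishes on $E\times\cdots\times E$.
\item[(4)]
The {\it null index} $\iota(\tau)$ is the largest $j$ such that $T_x^*X$ has
a null subspace of dimension $j$ at every geometric point $x$ of $X^{\circ}$.
\end{enumerate}
\end{definition}

The points of $X^{\circ}$ with a null subspace of dimension $j$ form a closed
subset of $X^{\circ}$, since they are the image of a closed subset of a
Grassmann bundle. This subset is proper when $j>\iota(\tau)$. A rational
Poisson structure of rank $2r$ is a tensor of order $2$ and null index $N-r$.

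Over $\CC$, the smooth locus of $X$ is given the Fubini-Study metric. All
norms of covectors and multilinear forms refer to this metric.

\begin{lemma}
\label{lem1.3}
If $\tau$ is pole-free on the complex projective variety $X$, then
$\|\tau_x\|$ is bounded on the smooth locus of $X$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider the compact set
$P=\{|z_i|\leq|z_0|\text{ for all }i\}\subseteq\PP^m(\CC)$. Put
$u_i=z_i/z_0$. On $P$ the Fubini-Study metric is uniformly equivalent to the
Euclidean metric in the coordinates $u_i$. Let $x\in P$ be a smooth point of
$X$ and $\xi\in T_x^*X$. Extending $\xi$ by zero on the orthogonal complement
of $T_xX$, we can write $\xi=\sum_i b_i\,du_i$ with $|b_i|\leq C\|\xi\|$,
where $C$ is independent of $x$. The functions
$\tau[u_{i_1},\cdots,u_{i_p}]$ are regular on $X\cap\{z_0\neq0\}$, so they
are bounded on $X\cap P$. The lemma follows by multilinearity.
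\end{proof}

Finally, we recall arithmetic intersection numbers. Let $K$ be a number field
with ring of integers $\cO_K$. On a product of copies of $\PP^m_{\cO_K}$, let
$\bH_i$ be the pullback of $\cO(1)$ from the $i$th factor, with the
Fubini-Study metric at each embedding $\sigma:K\to\CC$. Let $\cY$ be an
integral closed subscheme of Krull dimension $e$, and let
$\bL_1,\cdots,\bL_e$ be sums of the $\bH_i$. There is a real number
$(\bL_1\cdots\bL_e\cdot\cY)$, symmetric and multilinear in the $\bL_i$. It
extends linearly to cycles. For an integral closed subscheme $Y$ of the
generic fiber, $(\bL_1\cdots\bL_e\cdot Y)$ means the number attached to the
Zariski closure of $Y$, so that $e=\dim Y+1$. The next statement is standard,
see \cite[Sections 2.3 and 3.2]{BGS} and, for parts (3) and (4),
\cite[Proposition 1.3]{Mo}.

\begin{lemma}
\label{lem1.4}
These numbers have the following properties.
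\begin{enumerate}
\item[(1)]
$(\bL_1\cdots\bL_e\cdot\cY)\geq0$.
\item[(2)]
If $s$ is a global section of $L_1$ that does not vanish identically on
$\cY$, then
\begin{align*}
(\bL_1\cdots\bL_e\cdot\cY)
={}&(\bL_2\cdots\bL_e\cdot\dv(s|_{\cY}))\\
&-\sum_{\sigma}\int_{\cY_{\sigma}(\CC)}\log\|s\|_{\sigma}\,
c_1(\bL_2)\cdots c_1(\bL_e).
\end{align*}
\item[(3)]
Suppose that a projection onto some of the factors maps $Y$ birationally onto
$Y'$. Then a monomial in the $\bH_i$ of these factors has the same
intersection number with $Y$ and with $Y'$.
\item[(4)]
Let $Y,Y'$ be geometrically integral of dimension $N$. Let $\overline{M}$ and
$\overline{M}{}'$ be monomials of degrees $l$ and $2N+1-l$ in the $\bH_i$ on
$Y$ and on $Y'$ respectively. Then
$$(\overline{M}\,\overline{M}{}'\cdot Y\times Y')=
\begin{cases}
(\overline{M}\cdot Y)\deg(M'\cdot Y') & l=N+1,\\
\deg(M\cdot Y)(\overline{M}{}'\cdot Y') & l=N,\\
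0 & \text{otherwise.}
\end{cases}$$
\end{enumerate}
\end{lemma}

\section{Heights of graphs}
\label{sec2}

In this section $X$ and $f$ are defined over a number field $K$, and an
embedding $K\subset\CC$ is fixed.

\begin{notation}
\label{not2.1}
Let $n\geq1$.
\begin{enumerate}
\item[(1)]
For $1\leq j\leq N+1$, put
$h_j(n):=(\bH_1^{N+1-j}\bH_2^{j}\cdot\Gamma_n)$.
\item[(2)]
Let $U_n\subseteq X(\CC)$ be the set of smooth points $x$ such that $f^n$ is
defined and \'etale at $x$ and $f^n(x)$ is a smooth point. It is Zariski open
and dense, and we identify it with an open subset of $\Gamma_n(\CC)$.
\item[(3)]
Let $\theta$ be the Chern form of the Fubini-Study metric. For
$0\leq k\leq N$, let $\nu_{k,n}$ be the positive measure
$\theta^{N-k}\wedge(f^n)^*\theta^k$ on $U_n$. Its total mass is $d_k(n)$.
\end{enumerate}
\end{notation}

The point of the following inequality is that each term contains only one
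height.

\begin{lemma}
\label{lem2.2}
For all $a,b\geq1$ and $1\leq j\leq N+1$,
\begin{equation}
\label{E2.2.1}
h_j(a+b)\leq2^N\big(d_{j-1}(a)\,h_j(b)+h_j(a)\,d_j(b)\big).
\end{equation}
\end{lemma}

\begin{proof}
We work in $(\PP^m)^4$, with points written $(x_1,x_2,x_3,x_4)$. Put
$Y_0=\Gamma_a\times\Gamma_b$ and $\Delta=\{x_2=x_3\}$. Choose dense open sets
$U,V\subseteq X$ such that $f^a$ is a morphism from $U$ to $V$ and $f^b$ is a
morphism on $V$. The part of $Y_0\cap\Delta$ where $x_1\in U$ is
$$\{(x,f^a(x),f^a(x),f^{a+b}(x))\mid x\in U\}.$$
Hence the closure $T$ of this set is an irreducible component of
$Y_0\cap\Delta$. It has dimension $N$, and the projection to $(x_1,x_4)$ maps
it birationally onto $\Gamma_{a+b}$.

Let $z$ and $z'$ be homogeneous coordinates on the second and third factors.
Then $\Delta$ is the common zero set of the sections
$z_{\alpha}z'_{\beta}-z_{\beta}z'_{\alpha}$ of $H_2+H_3$. Each of them has
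norm at most $1$ everywhere, by the Cauchy-Schwarz inequality.

We construct irreducible closed sets $Y_0\supset Y_1\supset\cdots\supset
Y_N=T$ with $\dim Y_i=2N-i$. Suppose that $Y_i\supseteq T$ has been
constructed and $i<N$. Since $T$ is a component of $Y_0\cap\Delta$ and
$Y_i\neq T$, we have $Y_i\not\subseteq\Delta$. So one of the above sections,
say $s$, does not vanish identically on $Y_i$. Let $Y_{i+1}$ be a component
of $Y_i\cap\{s=0\}$ that contains $T$. After $N$ steps we reach $T$, for
reasons of dimension.

Put $\overline{M}=\bH_1^{N+1-j}\bH_4^j$ and $\bL=\bH_2+\bH_3$. The divisor of
$s$ on the closure of $Y_i$ is effective and has the closure of $Y_{i+1}$ as
a component. Also $\log\|s\|\leq0$, and all Chern forms involved are
semipositive. So Lemma \ref{lem1.4}(1,2) gives
$$(\overline{M}\,\bL^{N-i-1}\cdot Y_{i+1})\leq
(\overline{M}\,\bL^{N-i}\cdot Y_i).$$
Combining these $N$ inequalities with Lemma \ref{lem1.4}(3), we obtain
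$$h_j(a+b)=(\overline{M}\cdot T)\leq
\sum_{l=0}^N\binom{N}{l}
\big(\bH_1^{N+1-j}\bH_2^l\,\bH_3^{N-l}\bH_4^j\cdot
\Gamma_a\times\Gamma_b\big).$$
By Lemma \ref{lem1.4}(4), only $l=j-1$ and $l=j$ contribute. The
corresponding intersection numbers are $d_{j-1}(a)h_j(b)$ and $h_j(a)d_j(b)$.
When $j=N+1$ the second one is absent, in agreement with $d_{N+1}=0$.
\end{proof}

For the rest of this section, fix $k$ with $1\leq k\leq N$. We distinguish
three cases:
\begin{enumerate}
\item[(a)] $\mu_k>1$,
\item[(b)] $\mu_{k+1}<1$,
\item[(c)] $\mu_k>1>\mu_{k+1}$.
\end{enumerate}

\begin{lemma}
\label{lem2.3}
Let $w(n)$ be $h_k(n)$ in case {\rm(a)}, $h_{k+1}(n)$ in case {\rm(b)}, and
$h_k(n)+h_{k+1}(n)$ in case {\rm(c)}. Then
$$\liminf_{n\to\infty}\frac{w(n)}{d_k(n)}<\infty.$$
\end{lemma}

\begin{proof}
Let $t\geq1$. Apply \eqref{E2.2.1} with $(j,a,b)=(k,t,n)$ and with
$(j,a,b)=(k+1,n,t)$. This gives
\begin{align*}
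h_k(n+t)&\leq2^Nd_{k-1}(t)\,h_k(n)+2^Nh_k(t)\,d_k(n),\\
h_{k+1}(n+t)&\leq2^Nd_{k+1}(t)\,h_{k+1}(n)+2^Nh_{k+1}(t)\,d_k(n).
\end{align*}
Let $\alpha$ be $2^Nd_{k-1}(t)$ in case (a), $2^Nd_{k+1}(t)$ in case (b), and
the larger of the two in case (c). By hypothesis, we can fix $t$ so large
that $\alpha<\lambda_k^t$. There is then a constant $\beta$ such that
\begin{equation}
\label{E2.3.1}
w(n+t)\leq\alpha\,w(n)+\beta\,d_k(n)\quad\text{for all $n\geq1$.}
\end{equation}

Choose $\epsilon>0$ with $\alpha+\epsilon<\lambda_k^t$, and assume that
$w(n)/d_k(n)\to\infty$. By \eqref{E2.3.1},
$w(n+t)\leq(\alpha+\epsilon)w(n)$ for all large $n$. Hence
$\limsup w(n)^{1/n}<\lambda_k$. This is impossible, because
$w(n)\geq d_k(n)$ for all large $n$.
\end{proof}

We now turn the height bound into a statement about the measures $\nu_{k,n}$.

\begin{proposition}
\label{pro2.4}
Let $Z\subsetneq X$ be a closed subset defined over $K$. In each of the three
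cases there is a compact set $B\subseteq X(\CC)\setminus Z(\CC)$ such that
$$\nu_{k,n}(W_n)\geq\tfrac12d_k(n)\quad\text{for infinitely many $n$,}$$
where
$$W_n=\begin{cases}
\{x\in U_n\mid x\in B\} & \text{in case {\rm(a)},}\\
\{x\in U_n\mid f^n(x)\in B\} & \text{in case {\rm(b)},}\\
\{x\in U_n\mid x\in B\text{ and }f^n(x)\in B\} & \text{in case {\rm(c)}.}
\end{cases}$$
\end{proposition}

\begin{proof}
Choose a form $G$ of degree $e\geq1$ with coefficients in $\cO_K$ that
vanishes on $Z$ but not identically on $X$. Choose $C_0\geq1$ with
$\|G\|_{\sigma}\leq C_0$ for every embedding $\sigma$. Put
$\psi_{\sigma}=\log(C_0/\|G\|_{\sigma})\geq0$, and let $\psi$ be the function
belonging to the fixed embedding.

Regard $G$ as a section of $eH_1$. It does not vanish identically on
$\Gamma_n$. By Lemma \ref{lem1.4}(1,2),
$$\sum_{\sigma}\int_{(\Gamma_n)_{\sigma}(\CC)}-\log\|G(x_1)\|_{\sigma}\;
c_1(\bH_1)^{N-k}c_1(\bH_2)^k\leq e\,h_k(n).$$
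Each of the measures in this sum has mass $d_k(n)$. Add
$[K:\QQ](\log C_0)d_k(n)$ to both sides, and discard the nonnegative terms
that come from the other embeddings. We get
\begin{equation}
\label{E2.4.1}
\int\psi\,d\nu_{k,n}\leq e\,h_k(n)+[K:\QQ](\log C_0)\,d_k(n).
\end{equation}
Since $f$ is dominant, the same argument applies to $G$ regarded as a section
of $eH_2$. It gives
\begin{equation}
\label{E2.4.2}
\int\psi\circ f^n\,d\nu_{k,n}\leq
e\,h_{k+1}(n)+[K:\QQ](\log C_0)\,d_k(n).
\end{equation}

Let $\Psi_n$ be $\psi$, $\psi\circ f^n$ or $\psi+\psi\circ f^n$ in cases (a),
(b) and (c) respectively. By \eqref{E2.4.1}, \eqref{E2.4.2} and Lemma
\ref{lem2.3}, there is $R>0$ such that
$\int\Psi_n\,d\nu_{k,n}\leq R\,d_k(n)$ for infinitely many $n$. For these
$n$, the set $\{\Psi_n>2R\}$ has measure at most $d_k(n)/2$. So we can take
$B=\{x\in X(\CC)\mid\psi(x)\leq2R\}$. This set is compact, and it misses
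$Z(\CC)$ because $\psi=\infty$ there.
\end{proof}

\section{Invariant tensors}
\label{sec3}

For $x\in U_n$, let $s_1(x)\geq\cdots\geq s_N(x)>0$ be the singular values of
the differential of $f^n$ at $x$. We first compare them with ratios of
degrees.

\begin{lemma}
\label{lem3.1}
Let $W\subseteq U_n$ be a Borel set with $\nu_{k,n}(W)\geq d_k(n)/2$.
\begin{enumerate}
\item[(1)]
If $k\geq1$, some $x\in W$ satisfies
$s_k(x)^2\geq2^{-N-2}d_k(n)/d_{k-1}(n)$.
\item[(2)]
If $k<N$, some $x\in W$ satisfies
$s_{k+1}(x)^2\leq2^{N+2}d_{k+1}(n)/d_k(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Diagonalize $(f^n)^*\theta$ with respect to $\theta$. This shows that the
density of $\nu_{j,n}$ with respect to $\theta^N$ is the average of the
$\binom{N}{j}$ products $s_{i_1}^2\cdots s_{i_j}^2$ with $i_1<\cdots<i_j$.
This average lies between $2^{-N}s_1^2\cdots s_j^2$ and $s_1^2\cdots s_j^2$.
Consequently,
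$$\nu_{k,n}\leq2^Ns_k^2\,\nu_{k-1,n}
\quad\text{and}\quad
\nu_{k+1,n}\geq2^{-N}s_{k+1}^2\,\nu_{k,n}.$$
If (1) failed, integrating the first inequality over $W$ would give
$d_k(n)/2\leq d_k(n)/4$. If (2) failed, integrating the second would give
$d_{k+1}(n)\geq2d_{k+1}(n)$. Both are absurd, since the degrees are positive.
\end{proof}

\begin{proposition}
\label{pro3.2}
Let $X$, $f$ and a tensor $\tau$ of order $p$ be defined over a number field
$K\subset\CC$. Suppose that $f$ has multiplier $c$. Put $\iota=\iota(\tau)$
and let $1\leq k\leq N$.
\begin{enumerate}
\item[(1)]
Suppose that $k>\iota$ and $\mu_k>1$. If $\tau$ is pole-free, or if
$\mu_{k+1}<1$, then $\mu_k^{p/2}\leq|c|$.
\item[(2)]
Suppose that $k\leq N-\iota$ and $\mu_k<1$, so that $k\geq2$. If $\tau$ is
pole-free, or if $\mu_{k-1}>1$, then $\mu_k^{p/2}\geq|c|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the union of $X\setminus X^{\circ}$ and the set of points of
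$X^{\circ}$ that have a null subspace of dimension $\iota+1$. It is a proper
closed subset of $X$ defined over $K$. Let
$B\subseteq X(\CC)\setminus Z(\CC)$ be compact. Then $\|\tau_x\|$ is bounded
on $B$. The Grassmann bundles of $T^*X$ over $B$ are compact, so there is
also $\delta>0$ such that
\begin{equation}
\label{E3.2.1}
\|\tau_x|_E\|\geq\delta\quad
\text{for all $x\in B$ and all $E\subseteq T^*_xX$ with $\dim E>\iota$.}
\end{equation}

For $x\in U_n$, put $y=f^n(x)$ and let $D:T_y^*X\to T_x^*X$ be the transpose
of the differential of $f^n$. Its singular values are the $s_i(x)$. The map
$f^n$ has multiplier $c^n$. So, whenever $x$ and $y$ lie in $X^{\circ}$,
\begin{equation}
\label{E3.2.2}
\tau_x(D\xi_1,\cdots,D\xi_p)=c^n\,\tau_y(\xi_1,\cdots,\xi_p)
\quad\text{for all $\xi_i\in T_y^*X$.}
\end{equation}

(1) We apply Proposition \ref{pro2.4} with the index $k$, using case (a) if
$\tau$ is pole-free and case (c) otherwise. By Lemma \ref{lem3.1}(1), for
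infinitely many $n$ there is a point $x\in U_n\cap B$ with
\begin{equation}
\label{E3.2.3}
s_k(x)^2\geq2^{-N-2}\,d_k(n)/d_{k-1}(n).
\end{equation}
Moreover, $y\in X^{\circ}$ and $\|\tau_y\|\leq C$ for a constant $C$
independent of $n$. In case (a) this is Lemma \ref{lem1.3}. In case (c) it
holds because $y\in B$.

There is a subspace $F\subseteq T_y^*X$ of dimension $k$ on which
$\|D\xi\|\geq s_k(x)\|\xi\|$. Put $E=D(F)$. Since $k>\iota$, it follows from
\eqref{E3.2.1} and \eqref{E3.2.2} that
$$\delta\leq\|\tau_x|_E\|\leq C\,|c|^n\,s_k(x)^{-p}.$$
Together with \eqref{E3.2.3}, this shows that
$$\big(d_k(n)/d_{k-1}(n)\big)^{p/2}\leq C'|c|^n$$
for infinitely many $n$, with $C'$ independent of $n$. Taking $n$th roots and
letting $n\to\infty$ gives $\mu_k^{p/2}\leq|c|$.

(2) We apply Proposition \ref{pro2.4} with the index $k-1$, using case (b) if
$\tau$ is pole-free and case (c) otherwise. By Lemma \ref{lem3.1}(2), for
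infinitely many $n$ there is a point $x\in U_n$ with $y\in B$ and
$$s_k(x)^2\leq2^{N+2}\,d_k(n)/d_{k-1}(n).$$
As in part (1), $x\in X^{\circ}$ and $\|\tau_x\|\leq C$ with $C$ independent
of $n$.

There is a subspace $F\subseteq T_y^*X$ of dimension $N-k+1$ on which
$\|D\xi\|\leq s_k(x)\|\xi\|$. Since $N-k+1>\iota$, we can apply
\eqref{E3.2.1} at $y$. With \eqref{E3.2.2} it gives
$$|c|^n\delta\leq|c|^n\,\|\tau_y|_F\|\leq C\,s_k(x)^p.$$
Taking $n$th roots, we obtain $|c|\leq\mu_k^{p/2}$.
\end{proof}

It remains to remove the assumption on the field of definition.

\begin{theorem}
\label{thm3.3}
Both parts of Proposition {\rm\ref{pro3.2}} hold for arbitrary $X$, $f$ and
$\tau$ over $\CC$.
\end{theorem}

\begin{proof}
The data $X,f,\tau,c$ are defined over a finitely generated $\QQ$-subalgebra
$R\subset\CC$. Put $S=\Spec R$. After enlarging $R$, we may assume that
$c\in R^{\times}$ and that the following hold.
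\begin{enumerate}
\item[(i)]
The pair $(X,f)$ extends to a family $(\cX,F)$ as in Theorem \ref{thm1.1},
with $\cX\subseteq\PP^m_S$.
\item[(ii)]
There is an open set $\mathcal U\subseteq\cX$, smooth over $S$ and meeting
every fiber, on which $\tau$ extends to a morphism
$\Omega_{\mathcal U/S}^{\otimes p}\to\cO_{\mathcal U}$. No geometric point of
$\mathcal U$ has a null subspace of dimension $\iota+1$.
\item[(iii)]
If $\tau$ is pole-free, it extends to a morphism
$\Omega_{\cX/S}^{\otimes p}\to\cO_{\cX}$.
\item[(iv)]
For every $s\in S$, the map $F_s$ has multiplier $c(s)$ with respect to the
induced tensor $\tau_s$ on $\cX_s$.
\end{enumerate}
By (ii), $\iota(\tau_s)\leq\iota$ for all $s$. By (iii), $\tau_s$ is
pole-free if $\tau$ is.

At the generic point of $S$ the dynamical degrees are those of $f$. Hence
Theorem \ref{thm1.1} shows that $\lambda_j(F_s)\leq\lambda_j(f)$ for all $s$
and $j$. It also shows that, for $\epsilon>0$, the set
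$$S_{\epsilon}:=\{s\in S\mid\lambda_j(F_s)>\lambda_j(f)-\epsilon
\text{ for }0\leq j\leq N\}$$
is open and contains the generic point. The inclusion $R\subset\CC$ is
therefore a point of $S_{\epsilon}(\CC)$. Algebraic points are dense in
$S_{\epsilon}(\CC)$ for the Euclidean topology. So we can choose a point
$s\in S_{\epsilon}(K)$, for some number field $K\subset\CC$, with
$|c(s)-c|<\epsilon$.

The hypotheses on the $\mu_j$ in Proposition \ref{pro3.2} are strict
inequalities. Thus $F_s$ inherits them from $f$ when $\epsilon$ is small. The
hypotheses on $k$ are inherited because $\iota(\tau_s)\leq\iota$. Apply
Proposition \ref{pro3.2} to $(\cX_s,F_s,\tau_s)$ and let $\epsilon\to0$.
\end{proof}

\section{Applications}
\label{sec4}

From now on the base field is $\CC$.

\subsection{Projective Poisson varieties}
Theorem \ref{thm0.3} is the case $c=1$ of the next result.

\begin{theorem}
\label{thm4.1}
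Let $X$ be a projective Poisson variety of dimension $N$ and rank $2r$. Let
$f:X\dashrightarrow X$ be a dominant rational map with multiplier $c$.
\begin{enumerate}
\item[(1)]
$\mu_k\leq\max\{1,|c|\}$ for $N-r<k\leq N$.
\item[(2)]
$\mu_k\geq\min\{1,|c|\}$ for $1\leq k\leq r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bracket is a pole-free tensor of order $2$ and null index $N-r$. If
$k>N-r$ and $\mu_k>1$, then $\mu_k\leq|c|$ by Theorem \ref{thm3.3}. If
$k\leq r$ and $\mu_k<1$, then $\mu_k\geq|c|$ by the same theorem.
\end{proof}

\begin{corollary}
\label{cor4.2}
Let $X$ and $f$ be as in Theorem {\rm\ref{thm0.3}}, with $r\geq1$.
\begin{enumerate}
\item[(1)]
The maximum of the $\lambda_k$ is attained at an index $q$ with
$r\leq q\leq N-r$. Consequently, $\lambda_k\leq\lambda_1^{N-r}$ for all $k$.
\item[(2)]
The topological degree of $f$ is at most $\lambda_1^{N-r}$. On every smooth
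projective model, the topological entropy of $f$ is at most
$(N-r)\log\lambda_1$.
\item[(3)]
If $f$ is birational, then $\lambda_1(f^{-1})\leq\lambda_1(f)^{N-r}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The first claim is immediate from Theorem \ref{thm0.3}. By log-concavity,
$\lambda_q\leq\lambda_1^q\leq\lambda_1^{N-r}$.

(2) The topological degree is $\lambda_N$, and the entropy is at most
$\log\max_k\lambda_k$ by \cite{DS}. Now use part (1).

(3) Exchanging the two factors of $\Gamma_n$ shows that
$\lambda_1(f^{-1})=\lambda_{N-1}(f)$. Again part (1) applies.
\end{proof}

\subsection{Brackets of degree at most two}
An endomorphism of the field $\CC(X)$ over $\CC$ is the same thing as a
dominant rational self-map of $X$. So Theorem \ref{thm0.4} follows from
Theorem \ref{thm0.3} and the next statement.

\begin{theorem}
\label{thm4.3}
Let $A$ and $u_1,\cdots,u_m$ be as in Theorem {\rm\ref{thm0.4}}. The closure
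$X$ of $\Spec A$ in $\PP^m$ is a projective Poisson variety. Hence the
conclusions of Theorem {\rm\ref{thm0.3}} and Corollary {\rm\ref{cor4.2}} hold
for the Poisson endomorphisms of the fraction field of $A$.
\end{theorem}

\begin{proof}
The homogeneous coordinate ring of $X$ is
$R=\CC[t,tu_1,\cdots,tu_m]\subseteq A[t]$, graded by the degree in $t$.
Extend the bracket to $A[t]$ by making $t$ central. By hypothesis,
$\{tu_i,tu_j\}=t^2\{u_i,u_j\}\in R_2$. The Leibniz rule then gives
$\{R_a,R_b\}\subseteq R_{a+b}$ for all $a,b$. Therefore the degree zero part
of $R[g^{-1}]$ is closed under the bracket for every nonzero $g\in R_1$.
These rings define an affine open cover of $X$, and their localizations are
again closed under the bracket.
\end{proof}

\subsection{Cluster transformations}
Let $(b_{ij})$ be a skew-symmetric integer $N\times N$ matrix. The cluster
Poisson torus of this matrix has the bracket $\{x_i,x_j\}=b_{ij}x_ix_j$, and
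mutations are birational Poisson maps between such tori \cite{FG}. A
{\it mutation loop} is a sequence of mutations, followed by a relabelling,
that returns to the initial matrix. It defines a birational Poisson self-map
of the torus.

\begin{corollary}
\label{cor4.4}
Let $f$ be the cluster Poisson transformation of a mutation loop whose
exchange matrix has size $N$ and rank $2r$. Then
$$\lambda_0\leq\cdots\leq\lambda_r\quad\text{and}\quad
\lambda_{N-r}\geq\cdots\geq\lambda_N.$$
If the exchange matrix is nonsingular, then $\lambda_{N/2}=\max_k\lambda_k$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm4.3} to $\CC[x_1,\cdots,x_N]$ with the above bracket,
whose rank is the rank of $(b_{ij})$.
\end{proof}

Log-canonical brackets also show that the index $N-r$ in Theorem
\ref{thm0.3} is optimal.

\begin{example}
\label{ex4.5}
Take coordinates $x_i,y_i$ for $1\leq i\leq r$ and $z_j$ for
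$1\leq j\leq N-2r$. Let $\{x_i,y_i\}=x_iy_i$, and let all other brackets of
coordinates be zero. The monomial map
$$x_i\mapsto x_i^2y_i,\qquad y_i\mapsto x_iy_i,\qquad z_j\mapsto z_j^2$$
is Poisson. For a monomial map, the $\mu_k$ are the absolute values of the
eigenvalues of the exponent matrix, in decreasing order \cite{FW, Li}. Here
they are $(3+\sqrt5)/2$ repeated $r$ times, $2$ repeated $N-2r$ times, and
$(3-\sqrt5)/2$ repeated $r$ times. Thus the $\lambda_k$ increase strictly up
to $k=N-r$.
\end{example}

\subsection{Tensors with poles}
Part (1) of the following corollary is Theorem \ref{thm0.5}.

\begin{corollary}
\label{cor4.6}
Let $f$ be $q$-cohomologically hyperbolic. If $f$ has multiplier $1$ with
respect to a tensor of null index $\iota$, then $N-\iota\leq q\leq\iota$. In
particular, the following hold.
\begin{enumerate}
\item[(1)]
If $f$ preserves a rational Poisson structure of rank $2r$, then
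$r\leq q\leq N-r$.
\item[(2)]
If $f$ preserves a nondegenerate symmetric bilinear form on the
$\CC(X)$-vector space of rational vector fields, then $N$ is even and
$q=N/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Theorem \ref{thm3.3} with $c=1$. If $q>\iota$, part (1) of Proposition
\ref{pro3.2} with $k=q$ gives $\mu_q\leq1$. If $q<N-\iota$, part (2) with
$k=q+1$ gives $\mu_{q+1}\geq1$. Both contradict $\mu_q>1>\mu_{q+1}$. This
proves the main claim. In (1) the null index is $N-r$. In (2) we use the dual
form on differentials, whose null index is $\lfloor N/2\rfloor$.
\end{proof}

Our last example shows that one cannot allow poles and drop hyperbolicity at
the same time.

\begin{example}
\label{ex4.7}
Let $r\geq2$, $N=2r+1$ and $X=(\PP^1)^N$, with coordinates
$x_1,y_1,\cdots,x_r,y_r,t$. Define a rational Poisson structure of rank $2r$
by $\{x_i,y_i\}=t\,x_iy_i$, all other brackets of coordinates being zero. It
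has a pole along $t=\infty$. Let $f$ be the endomorphism
$$x_i\mapsto x_i^2,\qquad y_i\mapsto y_i^2,\qquad t\mapsto4t.$$
Since $\{x_i^2,y_i^2\}=4t\,x_i^2y_i^2=f^*\{x_i,y_i\}$, the map $f$ is Poisson.
For the Segre embedding, $d_k(n)$ is $k!\,(N-k)!$ times the $k$th elementary
symmetric function of $(2^n,\cdots,2^n,1)$. Hence $\mu_k=2$ for $k\leq2r$ and
$\mu_N=1$. As $2r>N-r$, the conclusion of Theorem \ref{thm0.3} fails. It
follows that this Poisson field is not the function field of any projective
Poisson variety.
\end{example}

\end{document}
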